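\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\de}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A necessary and sufficient condition for bounded holomorphic frames in critical $\db$ problems, with applications to conformally invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
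We determine which square integrable connections on the disc admit a holomorphic frame that is bounded together with its inverse. Every $L^2$ connection has a holomorphic frame with unitary boundary values and square integrable logarithmic derivative. This frame is bounded if any frame is, and that happens exactly when a family of linear ordinary differential equations, built from averages of the connection, is uniformly stable. No smallness is assumed. The estimates are uniform when the squared $L^2$ norm of the connection stays below $4\pi$, and this constant is optimal. This replaces the sufficient condition of Sharp by a characterisation. It also settles two of his questions: bounded frames exist for conformally invariant Lagrangians with a $C^1$ two-form, and they need not exist for conformal immersions with square integrable mean curvature.
\end{abstract}

\section{Introduction}

Let $D\subset\C$ be the unit disc and let $\om=\om^x\ed x+\om^y\ed y$ be a $u(m)$-valued one-form of class $L^2$, viewed as a connection on $D\times\C^m$. We write $\de=\de/\de z$ and $\db=\de/\de\bar z$. A holomorphic frame for $\om$ is an invertible matrix solution of
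\begin{equation}\label{frame}
\db S=AS,\qquad A:=-\tfrac12(\om^x+i\om^y).
\end{equation}
Every $A\in L^2(D,gl(m,\C))$ comes from exactly one such $\om$. If $S$ and $S^{-1}$ are bounded, then each $L^2$ solution of the critical system
\begin{equation}\label{section}
\db\alpha=A\alpha
\end{equation}
is $S$ times a holomorphic vector, and so is locally bounded. The question studied here is when such a frame exists.

Smooth connections have local frames by the theorem of Koszul and Malgrange \cite{KM}. H\'elein \cite{He} obtained a bounded frame when $A$ is small in the Lorentz space $L^{2,1}$. The closest earlier result is that of Sharp \cite[Theorem 2.1]{Sh}. Write $\om=\ed a+*\ed b$ with $a\in W^{1,2}$ and $b\in W^{1,2}_0$. Sharp's condition $\dagger$ asks that $\nabla b\in L^{2,1}$, and he constructs a bounded frame in $W^{1,2}_{loc}$ when $\|\om\|_{L^2}+\|\nabla b\|_{L^{2,1}}$ is small. It suffices that this hold after a unitary change of gauge \cite[Theorem 7.1]{Sh}. He also shows that $L^{2,1}$ cannot be replaced by $L^{2,q}$ for any $q>1$. We know of no weaker sufficient condition for general systems in the literature.

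Condition $\dagger$ is nevertheless far from necessary. We show that the only obstruction is an ordinary differential equation in the radius, obtained by averaging \eqref{frame} over concentric discs. The error made in averaging is quadratic in $\nabla S\,S^{-1}$. It is therefore summable over all scales once we know that $\nabla S\,S^{-1}\in L^2$, and the first half of our proof produces such a frame, on the whole disc, for an arbitrary $L^2$ connection. The proof of the main theorem uses neither Coulomb gauges nor Wente's inequality.

Several other works deal with $\db$ at the critical exponent. Local, possibly unbounded, frames of class $W^{1,p}$, $p<2$, come from a standard Neumann series. For scalar equations, Baratchart, Borichev and Chaabi \cite{BBC} developed the similarity principle with $L^2$ coefficients, and Theorem \ref{main}(i) is a matrix counterpart of their factor $e^s$, $s\in W^{1,2}$. Zeros and unique continuation for $L^2$ potentials are studied in \cite{Sc,PZ}, and P\u{a}unoiu and Rivi\`ere \cite{PR} prove a critical Koszul--Malgrange theorem on K\"ahler surfaces.

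We borrow three main ideas. Normalising a frame to be unitary on the boundary is classical for smooth data; see Donaldson \cite{Do}. Concentration compactness was used by Nachman, Regev and Tataru \cite{NRT} to invert a scalar $\db$ operator uniformly in its $L^2$ potential. For systems there are bubbles, and they account for our energy threshold. Finally, Maz'ya and McOwen \cite{MM} deduced Lipschitz regularity, for second order equations with square-Dini coefficients, from the stability of a dynamical system built from spherical means. Our criterion is of the same kind, with $\om\in L^2$ in place of the square-Dini condition.

Section \ref{sec:app} answers the question, raised in the introduction of \cite{Sh}, of whether the extra regularity imposed there on conformally invariant Lagrangians can be dropped. It also proves a regularity statement conjectured by Lamm and Sharp \cite{LS}. Section \ref{sec:rem} gives a negative answer to \cite[Problem 7.2]{Sh}. The results we quote are collected in Section \ref{sec:tools}.

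\section{Results}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, so that $|\om|^2=4|A|^2$. The operator norm of a matrix is $\|\cdot\|$, and $\|S\|_\infty$ is the essential supremum of $\|S\|$. The mean of $f$ over a set $B$ is $f_B$, and $f_{z,r}:=f_{B_r(z)}$.

A \emph{frame} is a solution of \eqref{frame} with $S,S^{-1}\in W^{1,p}_{loc}(D)$ for all $p<2$. It is \emph{bounded} if $S,S^{-1}\in L^\infty(D)$. Any bounded distributional solution with bounded inverse lies in $W^{1,2}_{loc}$, and so is a bounded frame.

For $z\in D$ put $d_z=1-|z|$. For $0<r\le d_z$ define
\begin{equation}\label{ode}
\Gamma_z(r):=\frac2r\fint_{B_r(z)}\overline{(w-z)}\,A(w),\qquad \Phi_z'=\Gamma_z\Phi_z,\qquad \Phi_z(d_z)=I.
\end{equation}
The coefficient $\Gamma_z$ is continuous on $(0,d_z]$, so $\Phi_z$ is well defined and invertible. Set
$$K(\om):=\sup_{z\in D}\ \sup_{0<r\le d_z}\max\big\{\|\Phi_z(r)\|,\|\Phi_z(r)^{-1}\|\big\}\in[1,\infty].$$

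\begin{theorem}\label{main}
Let $\om\in L^2(D,u(m)\otimes\wedge^1T^*\R^2)$ and let $K=K(\om)$.
\begin{enumerate}
\item[(i)] There is a frame $S$ with $S,S^{-1}\in W^{1,p}(D)$ for all $p<2$ whose trace on $\de D$ is unitary. It is unique up to right multiplication by a constant unitary matrix, and $\nabla S\,S^{-1}\in L^2(D)$.
\item[(ii)] The following are equivalent: $\om$ has a bounded frame; $S$ is bounded; $K<\infty$. In this case $S,S^{-1}\in W^{1,2}(D)$.
\item[(iii)] If $\int_D\|A\|^2\le\pi-\delta$ for some $\delta>0$, then with $C=C(m,\delta)$
$$\|\nabla S\,S^{-1}\|_{L^2(D)}\le C\|\om\|_{L^2(D)},\qquad \|S^{\pm1}\|_\infty\le K\exp\big(CK^4\|\om\|_{L^2(D)}\big).$$
\item[(iv)] For $m\ge2$, neither estimate in (iii) holds with $C$ independent of $\delta$.
\end{enumerate}
\end{theorem}

We call $S$ the \emph{canonical frame} and write
$$E:=\|\nabla S\,S^{-1}\|_{L^2(D)},\qquad L:=\max\{\|S\|_\infty,\|S^{-1}\|_\infty\}.$$
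The hypothesis of (iii) holds if $\|\om\|_{L^2}^2\le4(\pi-\delta)$. If $\om$ is $so(m)$-valued, then $A^T=-A$ and the nonzero singular values of $A$ occur in pairs, so $\|\om\|^2_{L^2}\le8(\pi-\delta)$ is enough.

\begin{cor}\label{cor}
Let $\alpha\in L^2(D,\C^m)$ solve \eqref{section}.
\begin{enumerate}
\item[(i)] If $K<\infty$, then $S^{-1}\alpha$ is holomorphic, and for $U\subset\subset D$
$$\|\alpha\|_{L^\infty(U)}+\|\nabla\alpha\|_{L^2(U)}\le C(U)L^2(1+E)\|\alpha\|_{L^1(D)}.$$
\item[(ii)] If $\alpha\in L^q_{loc}$ for some $q>2$, then $S^{-1}\alpha$ is holomorphic, whether or not $K$ is finite.
\item[(iii)] If $\alpha\in L^q_{loc}$ for some $q>2$ and $|\om|\le\Lambda|\alpha|$, then $\log K\le C\Lambda\|\alpha\|_{L^2(D)}$. Here $C$ depends only on $m$ and an upper bound for $E$.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:suff}
Here is how to estimate $K$. Angular derivatives have mean zero on a disc, so for $f\in W^{1,1}(D)$
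\begin{equation}\label{mean}
\de_rf_{z,r}=\frac1r\fint_{B_r(z)}(w-z)\cdot\nabla f=\frac2r\fint_{B_r(z)}\overline{(w-z)}\,\db f .
\end{equation}
If $\om=\ed a+*\ed b$ with $a,b\in W^{1,2}(D,u(m))$, then $A=-\db(a+ib)$, and hence $\Gamma_z=-\de_r(a+ib)_{z,r}$. Only the Hermitian part $-i\de_rb_{z,r}$ of $\Gamma_z$ changes the length of $\Phi_zv$. By Gronwall's inequality and Fubini's theorem,
\begin{equation}\label{Kb}
\log K\le\sup_z\int_0^{d_z}\|\de_rb_{z,r}\|\,\ed r\le\sup_z\frac1{2\pi}\int_{B_{d_z}(z)}\frac{|\nabla b(w)|}{|w-z|}\le C\|\nabla b\|_{L^{2,1}(D)}.
\end{equation}
In the same way, directly from \eqref{ode},
\begin{equation}\label{KA}
\log K\le\sup_z\frac1\pi\int_{B_{d_z}(z)}\frac{\|A(w)\|}{|w-z|}.
\end{equation}

Thus condition $\dagger$ alone gives a bounded frame in $W^{1,2}(D)$. If moreover $\|\om\|_{L^2}+\|\nabla b\|_{L^{2,1}}\le\eps\le1$, then Theorem \ref{main}(iii) gives $L\le e^{C\eps}$. Hence $\dist(S,U(m))\le C\eps$ and $\|\nabla S\|_{L^2(D)}\le C\|\om\|_{L^2}$. This recovers \cite[Theorem 2.1]{Sh}, with the gradient estimate extended to the boundary.
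\end{remark}

\section{Applications to conformally invariant Lagrangians and weakly conformal maps}\label{sec:app}

\subsection{Lagrangians with a $C^1$ two-form}

Let $\mathcal N\subset\R^m$ be a closed $C^2$ submanifold and $\gamma$ a $C^1$ two-form on $\mathcal N$. By \cite{Ri}, a critical point $u\in W^{1,2}(D,\mathcal N)$ of $\int_D\frac12|\nabla u|^2+\int_Du^*\gamma$ solves
\begin{equation}\label{EL}
-\Delta u=\om\cdot\nabla u,\qquad \om^i_j=\big(\mathcal A^i_{jk}(u)-\mathcal A^j_{ik}(u)\big)\ed u^k+\Theta_{ijk}(u)*\ed u^k .
\end{equation}
Here $\mathcal A$ is the second fundamental form, and $\Theta$ is a constant multiple of $\ed\gamma$, extended by zero in normal directions. In particular $|\om|\le\Lambda|\nabla u|$, where $\Lambda$ depends only on $m$, $\sup|\mathcal A|$ and $\sup|\ed\gamma|$.

Sharp finds a bounded frame for this connection when $\gamma\in C^{1,1}$ and the energy is small. Both assumptions can be removed. Away from $\de D$ this follows from the known regularity of $u$, so the point is the bound on all of $D$.

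\begin{theorem}
The connection in \eqref{EL} has a bounded frame $S\in W^{1,2}(D)$. If $\Lambda\|\nabla u\|_{L^2(D)}\le1$, then
$$\|\dist(S,U(m))\|_{L^\infty(D)}+\|\nabla S\|_{L^2(D)}\le C(m)\Lambda\|\nabla u\|_{L^2(D)}.$$
\end{theorem}

\begin{proof}
As observed in \cite{Sh}, $\om\wedge\ed u=0$. This uses only that $\mathcal A$ is symmetric with normal values and that $\Theta$ is alternating. Hence $\alpha=\de u$ satisfies
$$4(\db\alpha-A\alpha)=\Delta u+\om\cdot\nabla u+i(\om^yu_x-\om^xu_y)=0.$$
Theorem \ref{riviere} gives $\alpha\in L^4_{loc}$, and $|\om|\le2\Lambda|\alpha|$. By Corollary \ref{cor}(iii), $\log K\le C\Lambda\|\nabla u\|_{L^2}$. Both claims now follow from Theorem \ref{main}(ii) and (iii).
\end{proof}

\subsection{A conjecture of Lamm and Sharp}

In \cite[Section 2]{LS} it is conjectured that weakly conformal solutions of Rivi\`ere's system are of class $W^{2,2}\cap W^{1,\infty}$, and it is asked whether the zeros of their gradients are isolated. Holomorphic functions show that this must be read as an interior statement. It follows quickly from the canonical frame. We do not know whether it has since been obtained by other methods.

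\begin{theorem}
Let $u\in W^{1,2}(D,\R^m)$ be a nonconstant solution of $-\Delta u=\Omega\cdot\nabla u$ with $\Omega\in L^2(D,so(m)\otimes\R^2)$, and suppose that $\de u\cdot\de u=0$ almost everywhere. Then $u\in W^{2,2}_{loc}\cap W^{1,\infty}_{loc}$. Near each $z_0\in D$ we have $|\de u|=|z-z_0|^ke^{\lambda}$ with an integer $k\ge0$ and a continuous function $\lambda$.
\end{theorem}

Here and below the dot product on $\C^m$ is complex bilinear.

\begin{proof}
By Theorem \ref{riviere}, $\alpha=\de u\in W^{1,p}_{loc}$ for all $p<2$. Put $A=(\db\alpha)\alpha^*/|\alpha|^2$ where $\alpha\ne0$, and $A=0$ elsewhere. Since $|\db\alpha|\le C|\Omega||\alpha|$, we have $A\in L^2$ and \eqref{section} holds. Differentiating $\alpha\cdot\alpha=0$, and using that $\db\alpha=\frac14\Delta u$ is real, gives $\alpha^*A\alpha=0$.

By Corollary \ref{cor}(ii), near $z_0$ we can write $\alpha=(z-z_0)^ks$ with $s=Sh$, where $h$ is holomorphic and has no zeros. On a smaller disc
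$$|s|^{-1}\le C\|S^{-1}\|,\qquad |\nabla s|/|s|\le|\nabla S\,S^{-1}|+C\|S\|\|S^{-1}\|\in L^2 .$$
So $\lambda=\log|s|$ and $e=s/|s|$ lie in $W^{1,2}$. From $s^*\db s=s^*As=0$ we get $\db\lambda=-e^*\db e$. As $e^*\ed e$ is purely imaginary, this says that $\lambda_x=-ie^*e_y$ and $\lambda_y=ie^*e_x$. Therefore $\Delta\lambda=i(e_y^*e_x-e_x^*e_y)$, and $\lambda$ is continuous by Theorem \ref{wente}. It follows that $s\in L^\infty\cap W^{1,2}$ near $z_0$.
\end{proof}

\section{Optimality of the threshold and of the criterion}\label{sec:opt}

\subsection{The constant $\pi$}

We prove Theorem \ref{main}(iv). It suffices to treat $m=2$ and then add a zero block. Let
$$f(z)=\frac1{1+|z|^2}\begin{pmatrix}1\\ \bar z\end{pmatrix},\qquad A_1(z)=\frac1{(1+|z|^2)^2}\begin{pmatrix}-z&-z^2\\1&z\end{pmatrix}.$$
Then $\db f=A_1f$ and $\|A_1\|=|A_1|=(1+|z|^2)^{-1}$. Put $A_n(z)=nA_1(nz)$ and $f_n(z)=f(nz)$, and let $\om_n$ be the connection associated with $A_n$. We have
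$$\int_D\|A_n\|^2=\tfrac14\|\om_n\|_{L^2(D)}^2=\frac{\pi n^2}{1+n^2}<\pi .$$
The $A_n$ are bounded in $L^{2,1}$, so $K(\om_n)$ is bounded by \eqref{KA}.

Let $S_n$ be any bounded frame for $\om_n$. Then $S_n^{-1}f_n$ is holomorphic, while $|f_n(0)|=1$ and $|f_n|=(1+n^2)^{-1/2}$ on $\de D$. The maximum principle gives
$$\|S_n\|_\infty\|S_n^{-1}\|_\infty\ge\sqrt{1+n^2}.$$
So the second estimate in (iii) is not uniform in $\delta$. Neither is the first, because it implies the second by Proposition \ref{compare}.

\subsection{Conditions on $b$}

Normalise $b\in W^{1,2}_0$ and put $t=\log(1/|z|)$. When $m=1$ the canonical frame is $e^{-a-ib}$, so $K<\infty$ if and only if $b\in L^\infty$. For example, $b=i\eps\sin\log(1+t)$ gives a bounded frame. This connection fails condition $\dagger$ in every unitary gauge, since $b$ is gauge invariant in rank one and $\dagger$ would make it continuous.

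For $m\ge2$, boundedness of $b$ is neither sufficient nor necessary. Consider
$$S=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}e^{g(\vartheta)}&0\\0&e^{-g(\vartheta)}\end{pmatrix},\qquad\vartheta=\eps\log(1+t),$$
where $g$ is smooth, $g(0)=0$ and $g'$ is bounded. Then $A=\db S\,S^{-1}$ has $L^2$ norm $O(\eps)$, and $S$ is its canonical frame. The matrix $-ib$ is the Hermitian part of $\int_0^t\de_tS\,S^{-1}$, so
$$-ib=\int_0^{\vartheta}g'(\tau)\begin{pmatrix}\cos2\tau&\sin2\tau\\ \sin2\tau&-\cos2\tau\end{pmatrix}\ed\tau .$$
For $g(\tau)=\log(1+\tau)$, the function $b$ is continuous on $\overline D$ but $S$ is unbounded, so no bounded frame exists. For $g(\tau)=\sin2\tau$, the frame is bounded but $b$ is not.

\section{Proof of the factorisation result, Corollary \ref{cor}}

Put $h=S^{-1}\alpha$. Since $\db(S^{-1})=-S^{-1}A$, the product rule gives $\db h=0$ wherever it applies.

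In case (i) we have $S^{-1}\in L^\infty\cap W^{1,2}$, $\alpha\in L^2$ and $\db\alpha\in L^1$, and the product rule follows by mollifying $S^{-1}$. The estimate follows from interior estimates for $h$, together with $\|h\|_{L^1}\le L\|\alpha\|_{L^1}$ and $\|\nabla S\|_{L^2}\le LE$.

In case (ii) we may take $q<\infty$. Then $\db\alpha\in L^p_{loc}$ with $p=2q/(q+2)>1$, and $S^{-1}\in W^{1,q'}\cap L^{p'}$. So the product rule holds again.

For (iii), fix $z$ and write $d=d_z$, $B=B_d(z)$ and $B'=B_{d/2}(z)$. By Lemma \ref{averages} below, the means of $\|S^{\pm1}\|^4$ over $B$ are at most $C$. Hence
$$\Big(\fint_{B'}|\alpha|^4\Big)^{1/4}\le C\sup_{B'}|h|\le C\fint_B\|S^{-1}\||\alpha|\le\frac Cd\|\alpha\|_{L^2}.$$
H\"older's inequality on $B'$ and on $B\setminus B'$ gives $\int_B|\alpha(w)|/|w-z|\le C\|\alpha\|_{L^2}$. Now apply \eqref{KA}. \qed

\section{Proof of the characterisation of bounded frames, Theorem \ref{main}}

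We move the problem to the upper half-plane $\HH$ and reflect it. Call $A\in L^2(\C,gl(m,\C))$ \emph{symmetric} if $A(\bar z)=-A(z)^*$.

\subsection{Inverting $\db-A$ on the plane}

Let $\Ca$ be the Cauchy transform (Theorem \ref{cauchy}). For $A\in L^2(\C)$, the operator $T_Af:=\Ca(Af)$ on $L^4(\C,\C^m)$ has norm at most $C\|A\|_{L^2}$. It is compact. Indeed, for $A\in C_c^\infty$ the image of the unit ball is bounded in $W^{1,4}_{loc}$ and uniformly $O(1/|z|)$ at infinity, and the general case follows by density.

By Liouville's theorem, for $f\in L^4$ and $g\in L^{4/3}$,
\begin{equation}\label{equiv}
\db f-Af=g\quad\Longleftrightarrow\quad(I-T_A)f=\Ca g ,
\end{equation}
and such an $f$ has $\nabla f\in L^{4/3}$.

Part (a) of the next lemma is a degree bound of the type familiar from B\"ar's eigenvalue estimate \cite{Ba} and the Pl\"ucker formula of \cite{FLPP}.

\begin{lemma}\label{liouville}
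Let $A\in L^2(\C)$. Suppose that either (a) $\int_\C\|A\|^2<\pi$, or (b) $A$ is symmetric. Then $\db f=Af$ has no nonzero solution in $L^4(\C)$, and $I-T_A$ is invertible.
\end{lemma}

\begin{proof}
The second claim follows from the first by the Fredholm alternative.

(a) Suppose that $1$ is an eigenvalue of $T_A$, and let $A_n\in C_c^\infty$ tend to $A$ in $L^2$. A nonzero eigenvalue of a compact operator persists under small perturbations in norm, so $T_{A_n}$ has eigenvalues $\kappa_n\to1$. Replacing $A$ by $A_n/\kappa_n$ with $n$ large, we may assume that $A\in C_c^\infty$.

A nonzero solution $f$ is then smooth on the Riemann sphere, holomorphic near $\infty$, and zero at $\infty$. By Theorem \ref{KMthm}, near each point $f=\zeta^kf_0$, where $\zeta$ is a holomorphic coordinate, $k\ge0$, and $f_0$ is smooth and nonvanishing. So $f$ spans a smooth line subbundle $\mathcal L$ of the trivial bundle. Its degree is the number of zeros of $f$ counted with multiplicity, which is at least $1$.

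If $e$ is a local unit section of $\mathcal L$, the induced connection has curvature $\ed e^*\wedge\ed e$. Let $\perp$ denote the component orthogonal to $\mathcal L$. The Chern--Weil formula gives
$$1\le\deg\mathcal L=\frac i{2\pi}\int\ed e^*\wedge\ed e=\frac1\pi\int_\C\frac{|(\db f)^\perp|^2-|(\de f)^\perp|^2}{|f|^2}\le\frac1\pi\int_\C\|A\|^2 ,$$
a contradiction.

(b) Let $f\in L^4$ be a solution. The row vector $g(z)=f(\bar z)^*$ satisfies $\db g=-gA$. Both $f$ and $g$ lie in $L^4\cap W^{1,4/3}_{loc}$. So $gf\in L^2(\C)\cap W^{1,1}_{loc}$ is entire, and therefore zero. Its trace on $\R$ is $|f|^2$, so $f$ has zero trace there.

It follows that $e^{ikz}f\mathbf 1_{\HH}$ lies in the kernel of $I-T_A$ for $k=0,1,2,\dots$. These functions are linearly independent unless $f=0$ on $\HH$. The kernel has finite dimension, so $f=0$ on $\HH$. The lower half-plane is treated in the same way, using $e^{-ikz}$.
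\end{proof}

For symmetric $A$, let $N(A)$ be the norm of $(I-T_A)^{-1}$ on $L^4$. It depends continuously on $A\in L^2$, and $N(A)\ge1$ because $T_A$ is compact.

\begin{lemma}\label{uniform}
If $A$ is symmetric and $\int_\HH\|A\|^2\le\pi-\delta$, then $N(A)\le C(m,\delta)$.
\end{lemma}

\begin{proof}
Otherwise there are such potentials $A_n$, and $f_n$ with $\|f_n\|_{L^4}=1$, for which $h_n=f_n-T_{A_n}f_n\to0$ in $L^4$. The functions $u_n=T_{A_n}f_n$ satisfy
\begin{equation}\label{seq}
\|u_n\|_{L^4}\to1,\qquad\|\nabla u_n\|_{L^{4/3}}\le C,\qquad\|\db u_n-A_nu_n\|_{L^{4/3}}\to0 ,
\end{equation}
the last because $\db u_n-A_nu_n=A_nh_n$.

We locate a concentration by Hedberg's argument \cite{Hed}. Put $\beta_n=\sup_{z,r}r^{1/2}|(u_n)_{z,r}|$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Almost everywhere, for all $r>0$,
$$|u_n|\le Cr\,\mathcal M(\nabla u_n)+r^{-1/2}\beta_n.$$
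Optimising in $r$ gives $|u_n|\le C\beta_n^{2/3}\mathcal M(\nabla u_n)^{1/3}$. By the maximal theorem in $L^{4/3}$ and \eqref{seq}, $\beta_n$ is bounded away from zero.

Choose $z_n,r_n$ with $r_n^{1/2}|(u_n)_{z_n,r_n}|\ge c>0$. Replace $u_n$ by $r_n^{1/2}u_n(z_n+r_n\,\cdot)$ and $A_n$ by $r_nA_n(z_n+r_n\,\cdot)$. This preserves \eqref{seq}, and now $|(u_n)_D|\ge c$. The new $A_n$ is symmetric about a line $\{\operatorname{Im}z=t_n\}$, and the integral of $\|A_n\|^2$ over either side of this line is at most $\pi-\delta$.

Along a subsequence, $A_n\rightharpoonup A$ in $L^2$, and $u_n\to u$ weakly in $L^4$ and strongly in $L^2_{loc}$. Thus $u\ne0$ and $\db u=Au$. We may also assume that either $|t_n|\to\infty$ or $t_n$ converges. In the first case every compact set eventually lies on one side of the line, so $\int_\C\|A\|^2\le\pi-\delta$ by lower semicontinuity. In the second case a translate of $A$ is symmetric. Both contradict Lemma \ref{liouville}.
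\end{proof}

\subsection{The canonical frame}

The bound on $(I-T_A)^{-1}$ forces $S^*S$ to be a matrix $A_2$ weight, and this in turn controls $\de S\,S^{-1}$. The passage from an operator bound to the $A_2$ condition is in the spirit of the necessity argument of Treil and Volberg \cite{TV}.

\begin{lemma}\label{smooth}
Let $A\in C_c^\infty(\C)$ be symmetric. There is a smooth map $S$ from the Riemann sphere to $GL(m,\C)$, unitary on $\R\cup\{\infty\}$, with $\db S=AS$ and
$$\|\nabla S\,S^{-1}\|_{L^2(\C)}\le C(m)N(A)^3\|A\|_{L^2(\C)}.$$
\end{lemma}

\begin{proof}
Put $N=N(A)$ and define $S=I+(I-T_A)^{-1}\Ca A$ column by column. Then $S=I+\Ca(AS)$. So $S$ is smooth, solves $\db S=AS$, and is holomorphic near $\infty$ with $S(\infty)=I$. The matrix $R(z)=S(\bar z)^*$ solves $\db R=-RA$. Hence $RS$ is entire, and so equals $I$. Thus $S$ is invertible, and it is unitary on $\R$.

For $g\in L^{4/3}$, the function $\mathcal Gg:=S\,\Ca(S^{-1}g)$ lies in $L^4$ and solves $(\db-A)\mathcal Gg=g$. By \eqref{equiv}, $\|\mathcal Gg\|_{L^4}\le CN\|g\|_{L^{4/3}}$. Let $Q$ be a square with centre $z_0$ and side $r$. If $g\in L^2$ is supported in $Q$, H\"older's inequality gives $\|\mathcal Gg\|_{L^2(Q)}\le CNr\|g\|_{L^2}$. From the formula for $\Ca$,
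$$(z-z_0)\,\mathcal Gg-\mathcal G\big((\cdot-z_0)g\big)=\frac1\pi S\int_QS^{-1}g .$$
Therefore $\|S\,(S^{-1}g)_Q\|_{L^2(Q)}\le CN\|g\|_{L^2(Q)}$.

Put $W=S^*S$ and $V=(W^{-1})_Q$. Taking $g=(S^*)^{-1}\xi\,\mathbf 1_Q$ with $\xi\in\C^m$, we obtain $|W_Q^{1/2}V\xi|\le CN|V^{1/2}\xi|$. This says that $[W]_{A_2}\le CN^2$.

Finally, $S^{-1}=I-\Ca(S^{-1}A)$ by Liouville's theorem. With $\Be=\de\Ca$ it follows that
$$\de S\,S^{-1}=-S\,\de(S^{-1})=S\,\Be(S^{-1}A).$$
Theorem \ref{nptv}, applied to each column, gives $\|\de S\,S^{-1}\|_{L^2}\le CN^3\|A\|_{L^2}$. Since $\db S\,S^{-1}=A$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and of the first estimate in (iii)]
Let $\tau:\HH\to D$ be a M\"obius map. The substitution $S\mapsto S\circ\tau$, $A\mapsto\overline{\tau'}\,A\circ\tau$ preserves \eqref{frame}, as well as the integrals of $\|A\|^2$, $|A|^2$ and $|\nabla S\,S^{-1}|^2$. Let $\tilde A$ be the symmetric extension of $\overline{\tau'}A\circ\tau$ to $\C$. Choose symmetric $\tilde A_n\in C_c^\infty(\C\setminus\R)$ tending to $\tilde A$ in $L^2$.

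Apply Lemma \ref{smooth} and return to $D$. We obtain smooth invertible $S_n$ on $\overline D$, unitary on $\de D$, with $\db S_n\,S_n^{-1}\to A$ in $L^2$ and
\begin{equation}\label{limsup}
\limsup_n\|\nabla S_n\,S_n^{-1}\|_{L^2(D)}\le C(m)N(\tilde A)^3\|A\|_{L^2(D)}.
\end{equation}

Write $S^{-T}$ for $(S^{-1})^T$, and note that $\nabla(S^{-T})S^T=-(\nabla S\,S^{-1})^T$. For a unit vector $v$, the functions $\log|S_nv|$ and $\log|S_n^{-T}v|$ vanish on $\de D$, and their gradients are bounded pointwise by $|\nabla S_n\,S_n^{-1}|$. They are therefore bounded in $W^{1,2}_0$. By Theorem \ref{trudinger}, $S_n^{\pm1}$ are bounded in $L^q(D)$ for all $q<\infty$. By \eqref{limsup} they are then bounded in $W^{1,p}(D)$ for all $p<2$.

Along a subsequence, $S_n^{\pm1}$ converge weakly in each such $W^{1,p}$, strongly in each $L^q$, and almost everywhere, and their traces converge in $L^1(\de D)$. The limit $S$ is a frame with unitary trace, and $E$ is at most the right side of \eqref{limsup}. Under the hypothesis of (iii), Lemma \ref{uniform} gives $E\le C(m,\delta)\|\om\|_{L^2}$.

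If $S_1$ is another frame as in (i), then $h=S^{-1}S_1$ and $h^{-1}$ are holomorphic, lie in $W^{1,p}(D)$ for $p<2$, and have unitary traces. They are the Poisson integrals of their traces, so $\|h^{\pm1}\|\le1$. Thus $h$ is unitary and holomorphic, hence constant.
\end{proof}

\subsection{Comparison with the averaged equation}

In this subsection $S$ is the canonical frame and $G:=|\nabla S\,S^{-1}|$, so that $|A|\le G$. Constants may depend on $m$, on the exponent $q$, and on an upper bound for $E$.

\begin{lemma}\label{averages}
Let $s=Sv$ or $s=S^{-T}v$ with $|v|=1$, and let $1\le q<\infty$. For every disc $B\subset D$ and every $z\in D$,
$$\Big(\fint_B|s|^q\Big)^{1/q}\le C\Big(\fint_B|s|^2\Big)^{1/2},\qquad\fint_{B_{d_z}(z)}|s|^q\le e^{CE}.$$
\end{lemma}

\begin{proof}
By the construction above, $\lambda=\log|s|\in W_0^{1,2}(D)$, and $|\nabla\lambda|\le G$. Using $e^t\le1+te^t$, the Cauchy--Schwarz and Poincar\'e inequalities, and Theorem \ref{trudinger}, we get
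$$\fint_Be^{q|\lambda-\lambda_B|}\le1+CE .$$
The first claim follows because $e^{2\lambda_B}\le\fint_B|s|^2$.

For the second, let $B=B_{d_z}(z)$ and extend $\lambda$ by zero. It vanishes on a disc of radius $d_z/2$ inside $B_{2d_z}(z)$. Poincar\'e's inequality on $B_{2d_z}(z)$ then gives $|\lambda_B|\le CE$.
\end{proof}

\begin{prop}\label{compare}
We have $L\le K\exp(CK^4E)$ and $K\le\sqrt m\,L\exp(CL^4E)$.
\end{prop}

\begin{proof}
Fix $z\in D$ and write $d=d_z$, $\Gamma=\Gamma_z$, $\Phi=\Phi_z$ and $B=B_r(z)$. Put
$$\eta(r)=r\Big(\fint_BG^{3/2}\Big)^{2/3}.$$
With $\rho=|w-z|$ we have $G^{3/2}=(G^2\rho^{1/2})^{3/4}\rho^{-3/8}$. H\"older's inequality gives $\eta(r)^2\le C\int_BG^2(\rho/r)^{1/2}$, and so by Fubini's theorem
\begin{equation}\label{square}
\int_0^d\eta(r)^2\,\frac{\ed r}r\le CE^2 .
\end{equation}

For a unit vector $v$ let $s=Sv$, and define
$$M(r)=\Big(\fint_B|s|^2\Big)^{1/2},\qquad J_v(r)=\fint_B|\Phi(r)^{-1}s|^2 .$$
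Since $ss^*\in W^{1,1}(D)$, the function $J_v$ is $C^1$ on $(0,d]$. Lemma \ref{averages} gives $J_v(d)\le e^{CE}$. We claim that
\begin{equation}\label{key}
|J_v'(r)|\le C\|\Phi(r)^{-1}\|^2M(r)^2\,\frac{\eta(r)^2}r .
\end{equation}

We have $|\nabla s|\le G|s|$ and $\frac34=\frac23+\frac1{12}$. The Sobolev--Poincar\'e inequality, H\"older's inequality and Lemma \ref{averages} with $q=12$ yield
\begin{equation}\label{osc}
\Big(\fint_B|s-s_B|^4\Big)^{1/4}\le Cr\Big(\fint_B|\nabla s|^{4/3}\Big)^{3/4}\le C\eta M .
\end{equation}
Put $Y=\frac1r(w-z)\cdot\nabla s-\Gamma(r)s$. Since $\|\Gamma\|\le2\eta/r$, we also have
$$\Big(\fint_B|Y|^{4/3}\Big)^{3/4}\le C\eta M/r.$$
The mean of $Y$ is smaller by a further factor of $\eta$. Indeed, by \eqref{mean}, the equation $\db s=As$ and the definition of $\Gamma$,
$$Y_B=\frac2r\fint_B\overline{(w-z)}\,A\,(s-s_B),$$
so $|Y_B|\le C\eta^2M/r$ by \eqref{osc}. Now $(\Phi^{-1})'=-\Phi^{-1}\Gamma$, and hence
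\begin{align*}
J_v'&=2\operatorname{Re}\fint_B\langle\Phi^{-1}Y,\Phi^{-1}s\rangle\\
&=2\operatorname{Re}\fint_B\langle\Phi^{-1}Y,\Phi^{-1}(s-s_B)\rangle+2\operatorname{Re}\langle\Phi^{-1}Y_B,\Phi^{-1}s_B\rangle .
\end{align*}
The preceding estimates bound both terms as in \eqref{key}.

Suppose that $K<\infty$. Then $M^2\le K^2J_v$, so \eqref{key} gives $|J_v'|\le CK^4J_v\eta^2/r$. By \eqref{square},
$$M(r)^2\le K^2J_v(r)\le K^2\exp(CE+CK^4E^2).$$
Letting $r\to0$ at Lebesgue points $z$ of $S$ gives $\|S\|_\infty\le K\exp(CK^4E)$.

Suppose instead that $L<\infty$. Let $J=\fint_B|\Phi^{-1}S|^2$, which is the sum of the $J_v$ over an orthonormal basis. Then $\|\Phi^{-1}\|^2\le L^2J$ and $M\le L$, so \eqref{key} gives $|J'|\le CL^4J\eta^2/r$. Since $J(d)\le me^{CE}$, we conclude that $\|\Phi^{-1}\|\le\sqrt m\,L\exp(CL^4E)$.

Finally, replacing $A$ by $-A^T$ replaces $S$ by $S^{-T}$ and $\Phi$ by $\Phi^{-T}$, and leaves $E$, $K$ and $L$ unchanged. This gives the remaining bounds on $S^{-1}$ and $\Phi$.
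\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{compare} shows that $S$ is bounded if and only if $K<\infty$. In that case $|\nabla S^{\pm1}|\le LG\in L^2$. Together with the first estimate in (iii), the proposition also gives the second.

It remains to show that $S$ is bounded if some frame $S_1$ is. The matrices $h=S^{-1}S_1$ and $h^{-1}=S_1^{-1}S$ are holomorphic. The mean value property on $B_{d_z}(z)$ and Lemma \ref{averages} give
$$\|h(z)\|\le C\|S_1\|_\infty,\qquad \|h(z)^{-1}\|\le C\|S_1^{-1}\|_\infty.$$
Hence $S=S_1h^{-1}$ is a bounded frame. Part (iv) was proved in Section \ref{sec:opt}.
\end{proof}

\section{Remarks on conformal immersions}\label{sec:rem}

Let $u:D\to\R^3$ be a conformal immersion, and define its mean curvature vector by $-\Delta u=H|\nabla u|^2$. Then $\de u$ solves \eqref{section} for the connection
$$(\om_H)^i_j=H^i\ed u^j-H^j\ed u^i .$$
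Sharp obtains a bounded frame for $\om_H$ when the area, $\int|H|^2|\nabla u|^2$ and $\|\nabla H\|_{L^2}$ are all small. In \cite[Problem 7.2]{Sh} he asks whether the first two conditions suffice. They do not.

\begin{theorem}
For every $\eps>0$ there is a conformal immersion $u\in W^{2,2}(D,\R^3)$, with $|\nabla u|$ bounded above and away from zero, such that $\int_D(1+|H|^2)|\nabla u|^2<\eps$ and $\om_H$ has no bounded frame on any neighbourhood of $0$.
\end{theorem}

The surface is a slowly spinning plane. Such $\log\log$ examples are familiar in the theory of surfaces with $L^2$ second fundamental form; compare \cite{To}.

\begin{proof}
It suffices to construct $u$ near $0$, since $u(\rho\,\cdot)$ satisfies the smallness condition for small $\rho$.

\emph{Step 1: a necessary condition.} Let $u$ be any conformal immersion with the stated regularity. Let $n$ be its unit normal and put $v=\de u$. Then $A=\bar vH^T-H\bar v^T$ and $\db v=Av=-|v|^2H$. We have $An=(H\cdot n)\bar v$ and $\db n\cdot v=(H\cdot n)|v|^2$. Expanding $\db n$ in terms of $v$ and $\bar v$ gives
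$$\db n-An=\mu v,\qquad\mu:=-\frac{n\cdot\db^2u}{|v|^2}.$$

Suppose that $S$ is a bounded frame near $0$. Since $A^T=-A$, the row $h=v^TS$ is holomorphic, as is the column $k=S^{-1}v$. Neither vanishes, and $hk=0$. The kernel of $h$ has rank two, so near $0$ there is a holomorphic $k_1$ with $hk_1=0$ and $k_1(0)\notin\C k(0)$.

The section $s=Sk_1$ satisfies $v\cdot s=0$, so $s=cn+\varphi v$ with $c,\varphi\in L^\infty\cap W^{1,2}$ near $0$. Moreover $|c|=\dist(Sk_1,\C Sk)$ is bounded away from zero there. Now
$$0=\db s-As=(\db c)\,n+(c\mu+\db\varphi)\,v .$$
Thus $c$ is holomorphic, and $\mu=\db\chi$ for the bounded function $\chi=-\varphi/c$. By Stokes' theorem, for small fixed $\rho$ the integral
\begin{equation}\label{obstruction}
\int_{r<|z|<\rho}\frac{\mu(z)}z=\pi\Big(\fint_{|z|=\rho}\chi-\fint_{|z|=r}\chi\Big)
\end{equation}
stays bounded as $r\to0$.

\emph{Step 2: the surface.} For $\zeta=x+iy$ near $0$, put $\ell=\log(1/|\zeta|)$ and $\theta=\log\ell$. Define
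$$F(\zeta)=(xe^{i\theta},y)\in\C\times\R .$$
This map is Lipschitz, and $|\nabla^2F|\le C/(|\zeta|\ell)\in L^2$. The induced metric is $\ed x^2+\ed y^2+x^2\ed\theta^2$. It is a multiple of $|\ed\zeta+\nu\,\ed\bar\zeta|^2$, where
$$|\nu|\le C\ell^{-2},\qquad|\nabla\nu|\le C|\zeta|^{-1}\ell^{-2}\in L^{2,1}.$$

We obtain isothermal coordinates as in Ahlfors \cite[Chapter V]{Ah}. Cut $\nu$ off outside a small disc, so that $I-\nu\Be$ is invertible on $L^{2,1}$. Let $\sigma$ be $\Ca(I-\nu\Be)^{-1}\de\nu$ minus its value at $0$. By Theorem \ref{cauchy}, $\sigma\in C^0\cap W^{1,2}_{loc}$ and $\db\sigma=\nu\,\de\sigma+\de\nu$. So the form $e^\sigma(\ed\zeta+\nu\,\ed\bar\zeta)$ is closed. Its primitive $z(\zeta)$ with $z(0)=0$ is a $C^1\cap W^{2,2}$ diffeomorphism near $0$, whose differential at $0$ is the identity. Hence $u(z):=F(\zeta(z))$ is conformal and has the stated regularity, and $|v|^2\to\frac12$ as $z\to0$.

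\emph{Step 3: the integral diverges.} With $n_0=(ie^{i\theta},0)$ we may take $n=n_0+O(1/\ell)$. Also
$$\de_j\de_kF=\de_j\de_k(x\theta)\,n_0-x\,\de_j\theta\,\de_k\theta\,(e^{i\theta},0).$$
So the second fundamental form of $F$ is $\de_j\de_k(x\theta)+o(1/(|\zeta|\ell))$, and it has size $O(1/(|\zeta|\ell))$. From $\de_{\bar\zeta}\theta=-1/(2\bar\zeta\ell)$ we find
$$\de_{\bar\zeta}^2(x\theta)=\de_{\bar\zeta}\theta+x\,\de_{\bar\zeta}^2\theta=-\frac1{4\bar\zeta\ell}\Big(1-\frac\zeta{\bar\zeta}+o(1)\Big).$$
The second fundamental form is a tensor, and the differential of $\zeta(z)$ is $I+o(1)$. Therefore
$$\frac{\mu(z)}z=\frac1{2|z|^2\log(1/|z|)}\Big(1-\frac z{\bar z}+o(1)\Big).$$
The term $z/\bar z$ has mean zero on circles, and $\int_0\ed r/(r\log(1/r))=\infty$. So the integral in \eqref{obstruction} is unbounded, and no bounded frame exists.
\end{proof}

\section{Singular integrals and other quoted estimates}\label{sec:tools}

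For the following see \cite[Chapter 4]{AIM}. The Lorentz space statements follow by interpolation and from the duality of $L^{2,1}$ with $L^{2,\infty}$.

\begin{theorem}\label{cauchy}
The Cauchy transform $\Ca g(z)=\frac1\pi\int_\C\frac{g(w)}{z-w}$ is a right inverse of $\db$. It maps $L^{4/3}(\C)$ boundedly to $L^4(\C)$, and $L^{2,1}(\C)$ to bounded continuous functions. The Beurling transform $\Be=\de\Ca$ is a Calder\'on--Zygmund operator, bounded on $L^p$ for $1<p<\infty$ and on $L^{2,1}$.
\end{theorem}

The next result is the matrix weighted estimate of Nazarov, Petermichl, Treil and Volberg \cite[Theorem 1.1 and Remark 1.3]{NPTV}, specialised to $\Be$.

\begin{theorem}\label{nptv}
Let $W$ be a positive definite $m\times m$ matrix function on $\C$ with $W^{\pm1}\in L^1_{loc}$. Suppose that
$$[W]_{A_2}:=\sup_Q\big\|(W_Q)^{1/2}((W^{-1})_Q)^{1/2}\big\|^2<\infty,$$
where $Q$ ranges over squares. Then $\|W^{1/2}\Be g\|_{L^2}\le C(m)[W]_{A_2}^{3/2}\|W^{1/2}g\|_{L^2}$.
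\end{theorem}

We use Trudinger's inequality \cite{Tr} in the following scale invariant form.

\begin{theorem}\label{trudinger}
There is an absolute constant $C$ such that, for every disc $B$ and every real $\lambda\in W^{1,2}(B)$,
$$\fint_Be^{|\lambda-\lambda_B|}\le C\exp\big(C\|\nabla\lambda\|_{L^2(B)}^2\big).$$
\end{theorem}

\begin{theorem}[Koszul--Malgrange \cite{KM}]\label{KMthm}
If $A$ is smooth, then $\db S=AS$ has a smooth invertible solution near each point.
\end{theorem}

The last two results are needed only in Section \ref{sec:app}.

\begin{theorem}[Wente \cite{We}; see also \cite{He}]\label{wente}
If $\lambda\in W^{1,2}_{loc}$ and $\Delta\lambda$ is a finite sum of terms $f_xg_y-f_yg_x$ with $f,g\in W^{1,2}_{loc}$, then $\lambda$ is continuous.
\end{theorem}

\begin{theorem}[Rivi\`ere \cite{Ri}, Sharp--Topping \cite{ST}]\label{riviere}
If $u\in W^{1,2}(D,\R^m)$ solves $-\Delta u=\Omega\cdot\nabla u$ with $\Omega\in L^2(D,so(m)\otimes\R^2)$, then $u\in W^{2,p}_{loc}$ for all $p<2$.
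\end{theorem}

\begin{thebibliography}{99}
\bibitem{Ah} L. Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{Ba} C. B\"ar, Lower eigenvalue estimates for Dirac operators, \emph{Math. Ann.} 293 (1992).
\bibitem{BBC} L. Baratchart, A. Borichev and S. Chaabi, Pseudo-holomorphic functions at the critical exponent, \emph{J. Eur. Math. Soc.} 18 (2016), 1919--1960.
\bibitem{Do} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992).
\bibitem{FLPP} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori, \emph{Invent. Math.} 146 (2001).
\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).
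\bibitem{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.
\bibitem{KM} J.-L. Koszul and B. Malgrange, Sur certaines structures fibr\'ees complexes, \emph{Arch. Math.} 9 (1958).
\bibitem{LS} T. Lamm and B. Sharp, Global estimates and energy identities for elliptic systems with antisymmetric potentials, arXiv:1404.7709.
\bibitem{MM} V. Maz'ya and R. McOwen, Differentiability of solutions to second-order elliptic equations via dynamical systems, arXiv:1004.1618.
\bibitem{NRT} A. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey--Stewartson equation and to the inverse boundary value problem of Calder\'on, arXiv:1708.04759.
\bibitem{NPTV} F. Nazarov, S. Petermichl, S. Treil and A. Volberg, Convex body domination and weighted estimates with matrix weights, \emph{Adv. Math.} 318 (2017); arXiv:1701.01907.
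\bibitem{PZ} Y. Pan and Y. Zhang, Unique continuation for $\db$ with square-integrable potentials, arXiv:2203.04346.
\bibitem{PR} A. P\u{a}unoiu and T. Rivi\`ere, Weak holomorphic structures over K\"ahler surfaces, arXiv:1910.13168.
\bibitem{Ri} T. Rivi\`ere, Conservation laws for conformally invariant variational problems, \emph{Invent. Math.} 168 (2007).
\bibitem{Sc} M. U. Schmidt, Existence of minimizing Willmore surfaces of prescribed conformal class, arXiv:math/0403301.
\bibitem{Sh} B. Sharp, Critical $\db$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions, arXiv:1301.2549.
\bibitem{ST} B. Sharp and P. Topping, Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness, \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{To} T. Toro, Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds, \emph{J. Differential Geom.} 39 (1994).
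\bibitem{TV} S. Treil and A. Volberg, Wavelets and the angle between past and future, \emph{J. Funct. Anal.} 143 (1997).
\bibitem{Tr} N. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967).
\bibitem{We} H. Wente, An existence theorem for surfaces of constant mean curvature, \emph{J. Math. Anal. Appl.} 26 (1969).
\end{thebibliography}
\end{document}
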